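\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\bf\Large Short proofs for independent sets in omitting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k,\ell)$-omitting system is a $k$-uniform hypergraph on $n$ vertices in which no two edges share exactly $\ell$ vertices. Bohman, Liu, and Mubayi proved that for $\ell=k-2\ge 2$ it has an independent set of size $\Omega\left(n^{2/(k-1)}(\log\log n)^{1/(k-1)}\right)$, and Lebedev recently replaced $\log\log n$ by $\log n$, which is best possible.

We give a short, self-contained proof of the sharp bound. It consists of one round of random sampling, which removes all triangles, and one induction on the number of vertices. We also give short proofs, in a stronger form, of the lower and upper bounds of Bohman, Liu, and Mubayi for $k>2\ell+1$.
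\end{abstract}

\section{Introduction}
We identify a hypergraph $\cH$ with its set of edges, and call it a {\em $k$-graph} if all edges have size $k$. The {\em independence number} $\alpha(\cH)$ is the largest size of a vertex set containing no edge. The {\em degree} of a vertex set is the number of edges containing it, and $\Delta_j(\cH)$ is the largest degree of a $j$-set. Logarithms are natural. In asymptotic statements $k$ and $\ell$ are fixed and $n\to\infty$.

Spencer \cite{Sp} showed that an $n$-vertex $k$-graph of average degree $d\ge1$ has independence number $\Omega(n/d^{1/(k-1)})$. Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi \cite{AKPSS} gained a factor of $(\log d)^{1/(k-1)}$ in the absence of short cycles. Duke, Lefmann, and R\"odl \cite{DLR} used random sampling to obtain the same gain for all {\em linear} $k$-graphs, those in which two edges share at most one vertex.

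\subsection{$(n,k,\ell)$-omitting systems}
Let $k>\ell\ge1$. An {\em $(n,k,\ell)$-omitting system} is a $k$-graph on $n$ vertices in which no two edges share exactly $\ell$ vertices. Write $g(n,k,\ell)$ for the least independence number of such a system. The partial Steiner systems of R\"odl and \v{S}i\v{n}ajov\'a \cite{RS} show that for $\ell\ge2$
\begin{align}\label{equ:RS}
g(n,k,\ell)=O\left(n^{\frac{k-\ell}{k-1}}(\log n)^{\frac1{k-1}}\right).
\end{align}
Bohman, Liu, and Mubayi \cite{BLM} studied $g(n,k,\ell)$ separately in the ranges $k\le 2\ell+1$ and $k>2\ell+1$. Lebedev \cite{Le} has since determined the exponent of $n$ for all $k$ and $\ell$, and in many cases the power of $\log n$. The two theorems below follow from his results. What we offer is much shorter proofs.

\subsection{$k\le 2\ell+1$}
The main result in this range is \cite[Theorem 1.2]{BLM}, which states that for $k\ge4$
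\[
g(n,k,k-2)=\Omega\left(n^{\frac2{k-1}}(\log\log n)^{\frac1{k-1}}\right).
\]
Its proof combines the differential equation analysis of the random greedy algorithm by Bennett and Bohman \cite{BB}, a regularization by hypergraph packing, and a theorem of Frieze and Mubayi \cite{FM} on linear hypergraphs. Lebedev \cite[Theorem 1.4]{Le} obtained the sharp order from a general selection theorem under a pair degree bound and an analysis of the equality cases in an optimization problem over rank functions. We prove the sharp bound from first principles.

\begin{theorem}\label{THM:main}
Let $k\ge4$. Then
\[
g(n,k,k-2)=\Omega\left(n^{\frac2{k-1}}(\log n)^{\frac1{k-1}}\right).
\]
\end{theorem}

By \eqref{equ:RS} this is the correct order of magnitude.

\medskip
{\bf Remark.} An $(n,k,k-2)$-omitting system can have many edges through one $(k-1)$-set. The proof in \cite{BLM} passes to a linear hypergraph, so it must break up these families. The hypergraph that survives has only polylogarithmic degree, and this is the source of the $\log\log n$. Our observation is that the edges through a $(k-1)$-set contain no triangle, so most such families can be left alone. Removing only the triangles is cheap enough that the degree can stay a power of $n$.

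\subsection{$k>2\ell+1$}
In this range \cite[Theorem 1.4]{BLM} places $g(n,k,\ell)$, up to constant factors, between
\[
\max\left\{n^{\frac{\ell+1}{3\ell-1}},\,n^{\frac{\ell+1}{k-1}}\right\}
\quad\text{and}\quad
n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1\ell}.
\]
The following result implies both bounds, since $2\ell+1\le\min\{3\ell-1,k-1\}$.

\begin{theorem}\label{THM:small}
Let $\ell\ge2$ and $k>2\ell+1$. Then
\[
g(n,k,\ell)=\Omega\left(n^{\frac{\ell+1}{2\ell+1}}\right)
\quad\text{and}\quad
g(n,k,\ell)=O\left(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1{2\ell}}\right).
\]
\end{theorem}

Section~\ref{SEC:main} contains the proof of Theorem~\ref{THM:main} and relies on no outside result. Section~\ref{SEC:small}, which is independent of it, contains the proof of Theorem~\ref{THM:small}.

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

\subsection{Preliminaries}
We write $E-a$ for $E\setminus\{a\}$ and $E+a$ for $E\cup\{a\}$. Part (b) of the first lemma is an easy case of a theorem of Frankl and F\"uredi \cite{FF}.

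\begin{lemma}\label{LEM:size}
Let $r\ge3$ and let $\cH$ be an $(n,r,r-2)$-omitting system. Then
\begin{itemize}
\item[(a)] every edge contains at most one $(r-1)$-set of degree at least $3$, and
\item[(b)] $|\cH|\le 3n^{r-2}$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:size}]
Let $E$ be an edge and let $a,b\in E$ be distinct. If $E-a$ and $E-b$ both have degree at least $3$, then there are distinct $a',b'\notin E$ such that $E-a+a'$ and $E-b+b'$ are edges. These share exactly $r-2$ vertices, a contradiction. This proves (a).

By (a) we can choose $a,b$ so that $E-a$ and $E-b$ both have degree at most $2$. Every edge containing $E-a-b$ must also contain $a$ or $b$, so $E-a-b$ has degree at most $3$. Thus every edge contains an $(r-2)$-set of degree at most $3$, which gives (b).
\end{proof}

Three edges form a {\em triangle} if there are distinct vertices $a,b,c$ such that the edges meet $\{a,b,c\}$ in exactly $\{a,b\}$, $\{b,c\}$, and $\{a,c\}$. A triangle-free hypergraph need not be linear.

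The logarithmic gain for triangle-free hypergraphs is due to Li and Postle \cite{LP}. Yu and Zhang \cite{YZ} and Basu et al.\ \cite{Ba} recently derived it from the random reweighting process of Martinsson and Steiner \cite{MS}, following its extension to hypergraphs in \cite{Dh,DLMVY}. The next lemma takes its reweighting step from these papers and its entropy and edge terms from \cite{Ba}. We condense the argument into an induction in the manner of Shearer \cite{Sh}, so that no process has to be analyzed.

\begin{lemma}\label{LEM:weights}
Let $0<p<1$ and $L=\log(1/p)$. Let $\cG$ be a triangle-free hypergraph, not necessarily uniform, whose edges have size at least $2$. Give each vertex $v$ a weight $x_v\ge p$, and put $x_E=\prod_{v\in E}x_v$. Then
\[
\Phi(\cG):=\sum_{v\in V(\cG)}x_v\log\frac1{x_v}-\sum_{E\in\cG}x_E\le 2L\,\alpha(\cG).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:weights}]
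We use induction on the number of vertices, the case of no vertices being trivial. Fix a vertex $u$, and let $y=x_u$ and $N=\{v:\{u,v\}\in\cG\}$. Define two smaller weighted hypergraphs.
\begin{itemize}
\item $\cG_0$ is obtained by deleting $u$ and the edges containing it, and multiplying the weight of each vertex of $N$ by $1+y$.
\item $\cG_1$ has vertex set $V(\cG)\setminus(N+u)$, the original weights, and the edges $E-u$ for all $E\in\cG$ with $E\cap N=\emptyset$.
\end{itemize}
Both satisfy the hypotheses of the lemma. Clearly $\alpha(\cG_0)\le\alpha(\cG)$. Also $\alpha(\cG_1)\le\alpha(\cG)-1$, because $u$ can be added to any independent set of $\cG_1$. We claim that
\begin{align}\label{equ:step}
\Phi(\cG_0)+y\,\Phi(\cG_1)\ge(1+y)\left(\Phi(\cG)-y\log\frac1y\right).
\end{align}
The term of $u$ cancels on the right, and we compare the remaining terms one by one.
\begin{itemize}
\item[1.] A vertex outside $N+u$ contributes equally to both sides, and so does an edge disjoint from $N+u$.
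\item[2.] A vertex $v\in N$ and the edge $\{u,v\}$ together contribute $(1+y)x_v\left(\log\frac1{x_v}-\log(1+y)\right)$ to the left and $(1+y)x_v\left(\log\frac1{x_v}-y\right)$ to the right, and $\log(1+y)\le y$.
\item[3.] An edge $E$ that avoids $u$ and meets $N$ has exactly one vertex in $N$, since two such vertices would give a triangle with $u$. So it contributes $-(1+y)x_E$ to both sides.
\item[4.] An edge $E\ni u$ of size at least $3$ contributes at least $-y\,x_{E-u}=-x_E$ to the left, and $-(1+y)x_E$ to the right.
\end{itemize}
If two edges of $\cG$ give the same edge of $\cG_1$, the left side is only larger. This proves \eqref{equ:step}.

Finally, $(1+y)\log(1/y)\le 2L$, both when $p\le y\le1$ and when $y>1$. So \eqref{equ:step} and the induction hypothesis give
\[
(1+y)\Phi(\cG)\le 2L\alpha(\cG)+2Ly\left(\alpha(\cG)-1\right)+2Ly=2L(1+y)\alpha(\cG).\qedhere
\]
\end{proof}

\subsection{Proofs}
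We take a random set of vertices, delete a few of them to destroy all triangles, and apply Lemma~\ref{LEM:weights}. Sampling and deleting is the device of \cite{DLR}. The $(k-1)$-sets of large degree are treated separately as in \cite{BLM}, but with a higher threshold.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $\cH$ be an $(n,k,k-2)$-omitting system with $n$ large. Set
\[
t=n^{\frac{k-3}{k-1}},\qquad w=n^{\frac1{4k^2}},\qquad q=\frac wt.
\]
Then $t^{k-1}=n^{k-3}$, and both $t$ and $n/t$ are at least $n^{1/k}=w^{4k}$. Lemma~\ref{LEM:size}(b) gives
\begin{align}\label{equ:edges}
|\cH|\,q^k\le 3w^{k-1}qn.
\end{align}
Call a $(k-1)$-set {\em heavy} if its degree in $\cH$ exceeds $w^kt$, and let $\cG$ consist of the edges of $\cH$ that contain no heavy set. Call the following sets {\em bad}:
\begin{itemize}
\item[(i)] the heavy sets;
\item[(ii)] the unions of two edges of $\cH$ whose intersection is a $(k-1)$-set of degree $2$ in $\cH$;
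\item[(iii)] the unions $E_1\cup E_2\cup E_3$ of edges of $\cG$ with $E_1\cap E_2\ne\emptyset$ and $2\le|E_3\cap(E_1\cup E_2)|\le k-2$, where $E_1=E_2$ is allowed.
\end{itemize}

\begin{claim}\label{CLAIM:triangle}
If $W\subset V(\cH)$ contains no bad set, then the induced $k$-graph $\cH[W]$ is triangle-free.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:triangle}]
By (i), all edges of $\cH[W]$ lie in $\cG$. By (iii) with $E_1=E_2$, any two of them share $0$, $1$, or $k-1$ vertices. Suppose that $E_1,E_2,E_3$ form a triangle in $\cH[W]$. Their three pairwise intersections are nonempty and distinct, and any two of these intersections lie in a common edge. If two had size $k-1$, then one would have degree $2$ by Lemma~\ref{LEM:size}(a), and $W$ would contain a set of type (ii). So two of them, say $E_3\cap E_1$ and $E_3\cap E_2$, are distinct singletons. Then $|E_3\cap(E_1\cup E_2)|=2\le k-2$, and $W$ contains a set of type (iii), a contradiction.
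\end{proof}

Let $U$ contain each vertex independently with probability $q$.

\begin{claim}\label{CLAIM:bad}
The expected number of bad sets contained in $U$ is $o(qn)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:bad}]
There are at most $k|\cH|/(w^kt)$ sets of type (i), each of size $k-1$, and at most $k|\cH|$ sets of type (ii), each of size $k+1$. By \eqref{equ:edges}, they contribute at most $3kqn/w^2$ and $3kqn\,w^k/t$ respectively, and both quantities are $o(qn)$.

For type (iii), put $\mu_j=\Delta_j(\cG)\,q^{k-j}$. If $|S|=j\le k-3$, then the sets $E\setminus S$ with $S\subset E\in\cH$ form an $(n-j,k-j,k-j-2)$-omitting system, so $\Delta_j(\cG)\le 3n^{k-j-2}$ by Lemma~\ref{LEM:size}(b). If $|S|=k-2$ and $S+a+b\in\cG$, then every edge containing $S$ contains $S+a$ or $S+b$, and neither set is heavy. So $\Delta_{k-2}(\cG)\le 2w^kt$. Therefore
\[
\mu_j\le 3w^{k-j}\left(\frac tn\right)^{j-1}\ \text{ for }1\le j\le k-3,\qquad
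\mu_{k-2}\le\frac{2w^{k+2}}t,\qquad \mu_{k-1}\le w^{k+1},\qquad \mu_k\le1.
\]
In particular, $\mu_i=O(w^{k+1})$ for $1\le i\le k$, and $\mu_j=O(w^{2-3k})$ for $2\le j\le k-2$.

Choose in turn $E_1$, the $i$-set $E_2\cap E_1$, the edge $E_2$, the $j$-set $E_3\cap(E_1\cup E_2)$, and the edge $E_3$. There are $O(1)$ choices for the two intersections, and the union has $k+(k-i)+(k-j)$ vertices. By \eqref{equ:edges}, type (iii) contributes
\[
O\Big(|\cH|\,q^k\cdot\max_{1\le i\le k}\mu_i\cdot\max_{2\le j\le k-2}\mu_j\Big)
=O\left(qn\cdot w^{k-1}\cdot w^{k+1}\cdot w^{2-3k}\right)=O\left(qn\,w^{2-k}\right)=o(qn).\qedhere
\]
\end{proof}

Obtain $W$ from $U$ by deleting one vertex of each bad set contained in $U$. Then $\cH[W]$ is triangle-free and $\mathbb{E}|W|=(1-o(1))qn$. Let
\[
p=\frac1w\left(\frac{\log w}6\right)^{\frac1{k-1}},\qquad\text{so that}\qquad L=\log\frac1p=(1-o(1))\log w.
\]
Lemma~\ref{LEM:weights}, applied to $\cH[W]$ with all weights equal to $p$, gives
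\[
2\alpha(\cH)\ge p|W|-\frac{p^k\,|\cH[U]|}{L}.
\]
Taking expectations and using \eqref{equ:edges}, we obtain
\[
2\alpha(\cH)\ge pqn\left(1-o(1)-\frac{3(pw)^{k-1}}{L}\right)=\left(\frac12-o(1)\right)pqn.
\]
Since $pqn=n^{\frac2{k-1}}\left(\frac{\log n}{24k^2}\right)^{\frac1{k-1}}$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{THM:small}}\label{SEC:small}

\subsection{Lower bound}
A {\em sunflower} with {\em kernel} $K$ is a family of distinct sets any two of which intersect in $K$. We use two classical results.

\begin{theorem}[Erd\H{o}s--Rado \cite{ER}]\label{THM:ER}
Any family of more than $j!\,k^j$ sets of size $j$ contains a sunflower with $k+1$ members.
\end{theorem}

\begin{theorem}[Frankl--F\"uredi \cite{FF}]\label{THM:FF}
For fixed $j>\ell\ge1$, an $(n,j,\ell)$-omitting system has $O\left(n^{\max\{\ell,\,j-\ell-1\}}\right)$ edges.
\end{theorem}

Replacing edges by kernels is the delta-system method of Deza, Erd\H{o}s, and Frankl \cite{DEF}. In \cite{BLM} it is carried out by a decomposition algorithm. Here it is enough to take a maximal family.

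\begin{proof}[Proof of the lower bound in Theorem~\ref{THM:small}]
Let $\cH$ be an $(n,k,\ell)$-omitting system. Extend it to a maximal family $\cF$ of vertex sets of size at most $k$ in which no two distinct members share exactly $\ell$ vertices. Note that $\emptyset\in\cF$.

The family $\cF$ contains the kernel $K$ of every sunflower $E_0,\ldots,E_k\in\cF$. Indeed, otherwise the $k+1$ disjoint sets $E_i\setminus K$ are nonempty, and every $A\in\cF$ misses one of them. For that $i$ we have $A\ne E_i$ and $|A\cap K|=|A\cap E_i|\ne\ell$. So $K$ could be added to $\cF$, a contradiction.

Call a member of $\cF$ {\em small} if its size is at most $2\ell+1$, and {\em large} otherwise. There are $O(n^\ell)$ small members: this is trivial for sizes up to $\ell$, and Theorem~\ref{THM:FF} covers the other sizes. Let $\cM$ be the family of inclusion-minimal large members. Every edge of $\cH$ contains a member of $\cM$.

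Assign to each $E\in\cM$ a pair $(K,v)$, where $K$ is maximal among the members of $\cF$ properly contained in $E$, and $v\in E\setminus K$. Then $K$ is small, so there are $O(n^{\ell+1})$ possible pairs. The sets assigned the same pair contain no sunflower with $k+1$ members. Indeed, its kernel would belong to $\cF$, contain $K+v$, and be properly contained in one of these sets, contrary to the choice of $K$. By Theorem~\ref{THM:ER}, $|\cM|\le Cn^{\ell+1}$ for some constant $C$.

Now keep each vertex independently with probability $p=cn^{-\ell/(2\ell+1)}$, where $c>0$ is a small constant, and delete one vertex from each member of $\cM$ that survives. What remains is independent in $\cH$, and its expected size is at least
\[
pn-Cn^{\ell+1}p^{2\ell+2}=pn\left(1-Cc^{2\ell+1}\right)=\Omega\left(n^{\frac{\ell+1}{2\ell+1}}\right).\qedhere
\]
\end{proof}

\subsection{Upper bound}
As in \cite{BLM}, we place a random star on the graph of each polynomial of small degree. The eigenvalue estimates used there can be replaced by double counting, as is also done in \cite[Section 3]{Le}.

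\begin{proof}[Proof of the upper bound in Theorem~\ref{THM:small}]
Let $q$ be a large prime and let
\[
m=\left\lfloor\left(\frac{q^{\ell-1}}{3k\log q}\right)^{\frac1{\ell+1}}\right\rfloor,
\]
so that $k\le m\le q$. Fix an $m$-set $X\subset\mathbb{F}_q$ and take $X\times\mathbb{F}_q$ as the vertex set. A {\em block} is a set $\{(x,P(x)):x\in X\}$, where $P$ is a polynomial over $\mathbb{F}_q$ of degree less than $\ell$. There are $q^\ell$ blocks, each vertex lies in $q^{\ell-1}$ of them, and two blocks share fewer than $\ell$ vertices.

In each block $B$ choose an $(\ell+1)$-set $K_B$ uniformly and independently, and take as edges all $k$-sets $E$ with $K_B\subset E\subset B$. Two edges share more than $\ell$ vertices if they come from the same block, and fewer than $\ell$ otherwise. So we obtain an $(mq,k,\ell)$-omitting system.

Fix a set $I$ of $(k+1)q$ vertices. If $b=|B\cap I|>k$, then $B\cap I$ contains an edge whenever $K_B\subset I$, which has probability $\binom b{\ell+1}/\binom m{\ell+1}\ge b/m^{\ell+1}$. So for every block $B$ the probability that $K_B$ produces an edge inside $I$ is at least $(|B\cap I|-k)/m^{\ell+1}$. Since
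\[
\sum_B\left(|B\cap I|-k\right)=|I|q^{\ell-1}-kq^\ell=q^\ell,
\]
the set $I$ is independent with probability at most $\exp(-q^\ell/m^{\ell+1})\le q^{-3kq}$. There are at most $q^{2(k+1)q}<q^{3kq}$ choices for $I$, so some outcome has independence number less than $(k+1)q$.

Given $n$, Bertrand's postulate provides a prime $q=\Theta\left(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1{2\ell}}\right)$ with $mq\ge n$. Restricting the system to any $n$ vertices completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi. Extremal uncrowded hypergraphs. {\em J. Combin. Theory Ser. A}, 32:321--335, 1982.

\bibitem{Ba} A.~Basu, A.~Dhawan, L.~Li, B.~Liu, E.~Luo, A.~Methuku, and M.-Q.~Vo. On random independent sets and colorings of triangle-free hypergraphs. arXiv:2612.22631, 2026.

\bibitem{BB} P.~Bennett and T.~Bohman. A note on the random greedy independent set algorithm. {\em Random Structures Algorithms}, 49:479--502, 2016.

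\bibitem{BLM} T.~Bohman, X.~Liu, and D.~Mubayi. Independent sets in hypergraphs omitting an intersection. arXiv:2101.04258, 2021.

\bibitem{DEF} M.~Deza, P.~Erd\H{o}s, and P.~Frankl. Intersection properties of systems of finite sets. {\em Proc. London Math. Soc. (3)}, 36:369--384, 1978.

\bibitem{Dh} A.~Dhawan. Fractional coloring via entropy. arXiv:2603.17730, 2026.

\bibitem{DLMVY} A.~Dhawan, L.~Li, A.~Methuku, M.-Q.~Vo, and K.~Yuan. Random independent sets in uncrowded hypergraphs. arXiv:2610.08707, 2026.

\bibitem{DLR} R.~A. Duke, H.~Lefmann, and V.~R\"odl. On uncrowded hypergraphs. {\em Random Structures Algorithms}, 6:209--212, 1995.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. Forbidding just one intersection. {\em J. Combin. Theory Ser. A}, 39:160--176, 1985.

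\bibitem{FM} A.~Frieze and D.~Mubayi. Coloring simple hypergraphs. {\em J. Combin. Theory Ser. B}, 103:767--794, 2013.

\bibitem{Le} N.~Lebedev. Independent sets in hypergraphs with forbidden intersections and degree bounds. arXiv:2612.37665, 2026.

\bibitem{LP} L.~Li and L.~Postle. The chromatic number of triangle-free hypergraphs. arXiv:2202.02839, 2022.

\bibitem{MS} A.~Martinsson and R.~Steiner. Random independent sets in triangle-free graphs. {\em Forum Math. Sigma}, 13, 2025. See also A.~Martinsson, arXiv:2501.18238.

\bibitem{RS} V.~R\"odl and E.~\v{S}i\v{n}ajov\'a. Note on independent sets in Steiner systems. {\em Random Structures Algorithms}, 5:183--190, 1994.

\bibitem{Sh} J.~B. Shearer. A note on the independence number of triangle-free graphs. {\em Discrete Math.}, 46:83--87, 1983.

\bibitem{Sp} J.~Spencer. Tur\'an's theorem for $k$-graphs. {\em Discrete Math.}, 2:183--186, 1972.

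\bibitem{YZ} J.~Yu and J.~Zhang. Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs. arXiv:2610.06499, 2026.
\end{thebibliography}
\end{document}
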